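\documentclass[letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb Z}
\def\QQ{\mathbb Q}
\def\F{\mathbb F}
\def\EE{\mathrm E}
\def\FF{\mathrm F}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Cohomology of normalizers of maximal tori: collapse and torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let \(N\) be the normalizer of a maximal torus~\(T\) in a compact simple Lie group~\(G\) with Weyl group~\(W\).
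  For a prime~\(p\ge5\) we show that the mod~\(p\) Serre spectral sequence of \(BT\to BN\to BW\) collapses
  if and only if \(G\) has no \(p\)-torsion or is isomorphic to~\(PU(p)\).
  The same criterion holds for~\(p=3\), except possibly for two exceptional groups.
  For each odd prime, the projective unitary groups have non-zero differentials of unbounded length.
\end{abstract}

\maketitle

\section{Introduction}

We want to know to what extent the cohomology of the normalizer of a maximal torus is determined by the reflection representation of the Weyl group.
Let \(G\) be a compact connected Lie group with maximal torus~\(T\), normalizer~\(N\) and Weyl group~\(W=N/T\).
Since \(G/N\) has Euler characteristic~\(1\), the cohomology of~\(BG\) is a direct summand of that of~\(BN\).
This holds also at the torsion primes of~\(G\), where restriction to~\(BT\) loses information.
The cohomology of~\(BN\) is in turn the target of the Serre spectral sequence
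\begin{equation}
  \label{eq:ss}
  E_{2}=H^{*}\bigl(W;H^{*}(BT;\F_{p})\bigr)\;\Longrightarrow\;H^{*}(BN;\F_{p}).
\end{equation}
Its second page is purely algebraic, and we ask when it \emph{collapses}, meaning that all differentials from~\(d_{2}\) on vanish.

For~\(p=2\) there is already a differential for~\(SU(2)\), caused by the extension~\(N\to W\) being non-split.
At odd primes this obstruction is absent because the extension splits over a Sylow \(p\)-subgroup of~\(W\) by a result of Tits~\cite{Tits}.
For~\(G=U(n)\) the normalizer is a wreath product, and \eqref{eq:ss} collapses by Nakaoka's theorem~\cite{Nakaoka}.
Benson--Feshbach~\cite{BF} remarked that collapse occurred for all semidirect products with a toral normal subgroup that had been examined.
That this is not a general phenomenon was shown in~\cite{Totaro}.

\begin{theorem}[Totaro]
  For every prime~\(p\) there is a semidirect product of a torus by a finite group whose mod~\(p\) Serre spectral sequence does not collapse.
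\end{theorem}

This leaves the case of Weyl groups, for which we know of no earlier example of a non-zero differential at an odd prime.
Our main result decides the question for all simple groups and all primes~\(p\ge5\).
We call \(G\) \emph{simple} if its Lie algebra is so, and we say that it has \emph{\(p\)-torsion} if \(H^{*}(G;\Z)\) does.

\begin{theorem}
  \label{thm:main}
  Let \(G\) be simple, and let \(p\) be an odd prime. If \(p=3\), assume that \(G\) is neither \(\FF_{4}\) nor the adjoint form of~\(\EE_{6}\).
  Then \eqref{eq:ss} collapses if and only if \(G\) has no \(p\)-torsion or \(G\cong PU(p)\).
\end{theorem}

Under these hypotheses the formula
\begin{equation}
  H^{n}(BN;\F_{p})\cong\bigoplus_{i+j=n}H^{i}\bigl(W;H^{j}(BT;\F_{p})\bigr)
\end{equation}
therefore fails for some~\(n\) exactly in the following cases:
for~\(SU(k)/\mu_{d}\) with \(p\mid d\) and \(k>p\), for the types~\(\EE_{6}\),~\(\EE_{7}\) and~\(\EE_{8}\) at~\(p=3\), and for~\(\EE_{8}\) at~\(p=5\).
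We have not been able to decide the two cases excluded at~\(p=3\), see Remark~\ref{rem:open}.

Totaro expected that for a fixed prime differentials can occur on arbitrarily late pages.
For tori this happens already among the normalizers.

\begin{theorem}
  \label{thm:long}
  Let \(p\) be odd, and let \(n=m\,p^{a}\) with \(m\ge3\) and~\(a\ge1\).
  For~\(G=PU(n)\) the spectral sequence~\eqref{eq:ss} has a non-zero differential~\(d_{r}\) with~\(r\ge2p^{a}-1\).
\end{theorem}

Section~\ref{sec:ss} fixes notation.
In Section~\ref{sec:formal} we construct formality maps for~\(BT\) that commute with a Sylow subgroup of~\(W\); this gives the positive half of Theorem~\ref{thm:main}.
For the other half we localize at an elementary abelian subgroup of~\(W\) (Section~\ref{sec:loc}).
The class of a central extension by a circle can be non-zero on the localized second page and yet vanish in the localized target (Section~\ref{sec:ext}).
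This handles all relevant groups but \(\EE_{8}\) at~\(p=5\), for which we compare ranks in Section~\ref{sec:main}.
Theorem~\ref{thm:long} is proven in Section~\ref{sec:long}.

\section{The spectral sequence}
\label{sec:ss}

From now on \(p\) is an odd prime. Cochains and cohomology have coefficients in~\(\F_{p}\) unless others are specified.
We write \(L=\pi_{1}(T)\), \(M=\Hom(L,\Z)\) for the character lattice and \(V=M/pM\), so that \(H^{2j}(BT)=S^{j}V\).

The Weyl group acts on the model~\(EN/T\) of~\(BT\), which makes \(C=C^{*}(BT)\) a complex of \(\F_{p}W\)-modules.
Its canonical truncations \(C_{j}=\tau^{\le2j}C\) form an increasing filtration with \(C_{j}/C_{j-1}\simeq S^{j}V[-2j]\).
For a subgroup~\(H\subset W\) with preimage~\(N_{H}\subset N\), this filtration gives the Serre spectral sequence
\begin{equation}
  E_{2}^{i,2j}(H)=H^{i}(H;S^{j}V)\;\Longrightarrow\;H^{i+2j}(H;C)=H^{i+2j}(BN_{H}).
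\end{equation}
Restriction, transfer and conjugation are morphisms of spectral sequences.
They satisfy the double coset formula on the second page and hence on all later ones.
If \(S\subset W\) is a Sylow \(p\)-subgroup, then \(E_{2}(W)\to E_{2}(S)\) is injective. Thus \(E(W)\) collapses if \(E(S)\) does.
An isogeny of degree prime to~\(p\) does not change the spectral sequences.

We recall from Borel~\cite{Borel} the simple groups having \(p\)-torsion for an odd~\(p\).
They are the groups~\(SU(n)/\mu_{d}\) with~\(p\mid d\),
the groups of types~\(\FF_{4}\), \(\EE_{6}\), \(\EE_{7}\) and~\(\EE_{8}\) for~\(p=3\), and \(\EE_{8}\) for~\(p=5\).

\section{Equivariant formality}
\label{sec:formal}

Let a finite group~\(S\) act on a torus~\(T\). We call the \(S\)-lattice~\(\pi_{1}(T)\) \emph{formal}
if \(C^{*}(BT)\) is isomorphic to its cohomology in the derived category of \(\F_{p}S\)-modules.
The spectral sequence for~\(T\rtimes S\) then collapses.
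Formality depends only on~\(\pi_{1}(T)\otimes\Z_{(p)}\), and by the K\"unneth theorem it is preserved by direct sums.

\begin{lemma}
  \label{lem:formal}
  For a non-empty finite \(S\)-set~\(X\), the permutation lattice~\(\Z[X]\) and the kernel of the augmentation~\(\Z[X]\to\Z\) are formal.
\end{lemma}

\begin{proof}
  Let \(T=(S^{1})^{X}\). A cocycle representing the generator of~\(H^{2}(BS^{1})\) defines a quasi-isomorphism \(\F_{p}[t]\to C^{*}(BS^{1})\) of augmented dgas. Consider
  \begin{equation}
    \label{eq:zigzag}
    \F_{p}[t]^{\otimes X}\to C^{*}(BS^{1})^{\otimes X}\to\Hom\bigl(C_{*}(BS^{1})^{\otimes X},\F_{p}\bigr)\leftarrow C^{*}(BT),
  \end{equation}
  where the last arrow is dual to the shuffle map. That map is symmetric and a morphism of coalgebras~\cite[\S17]{EM}.
  Hence \eqref{eq:zigzag} consists of \(S\)-equivariant quasi-isomorphisms of augmented dgas. This proves the first claim, which is Nakaoka's.

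  Let \(T_{0}\) be the kernel of the product map~\(T\to S^{1}\). Then \(BT_{0}\to BT\) is an equivariant principal circle bundle.
  By the Thom isomorphism, \(C^{*}(BT_{0})\) is the cone of the multiplication by the equivariant Euler class on~\(C^{*}(BT)\).
  Under~\eqref{eq:zigzag} this class lies in \(H^{2}(S)\oplus H^{2}(BT)^{S}\).
  Its first component is zero because the bundle is equivariantly trivial over the base point, and its second component is \(\sum_{x}t_{x}\).
  This element is not a zero divisor. The cone is therefore isomorphic to the graded module~\(\F_{p}[t]^{\otimes X}/(\sum_{x}t_{x})\).
\end{proof}

\begin{proposition}
  \label{prop:collapse}
  If the simple group~\(G\) has no \(p\)-torsion or is \(PU(p)\), then \(E(W)\) collapses.
\end{proposition}

\begin{proof}
  The normalizer contains an extension of~\(W\) by a finite \(2\)-group~\cite{Tits}. Hence \(N_{S}=T\rtimes S\) for a Sylow \(p\)-subgroup~\(S\subset W\),
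  and it is enough to show that \(L\) is a formal \(S\)-lattice.

  In types~\(\mathrm B_{n}\),~\(\mathrm C_{n}\) and~\(\mathrm D_{n}\) we can take \(S\) inside the symmetric group~\(\Sigma_{n}\), and \(L\otimes\Z_{(p)}\) is a permutation lattice.
  For~\(SU(n)/\mu_{d}\) with~\(p\nmid d\) it is the kernel of an augmentation.
  In the remaining cases \(S\) has order at most~\(p\).
  Every \(\Z_{(p)}\)-lattice for such a group is a sum of trivial lattices, regular lattices and augmentation ideals~\cite[\S34B]{CR}.
  So Lemma~\ref{lem:formal} applies each time.
\end{proof}

\section{Localization}
\label{sec:loc}

Let \(Q\subset W\) be a non-trivial elementary abelian \(p\)-subgroup of rank~\(l\), and set \(\Gamma=N_{Q}\). We have
\begin{equation}
  H^{*}(Q)=\Lambda(s_{1},\dots,s_{l})\otimes P,\qquad P=\F_{p}[u_{1},\dots,u_{l}],
\end{equation}
where \(u_{i}\) is the Bockstein of~\(s_{i}\).
The product~\(e\in P\) of all non-zero linear forms restricts to zero on each proper subgroup of~\(Q\).
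Let \(K\) be the field of fractions of~\(P\). The words ``torsion'' and ``rank'' refer to \(P\)-modules when applied to cohomology,
and the \emph{localized spectral sequence} is \(K\otimes_{P}E(Q)\).

\subsection{Detection on centralizers}

A \emph{complement} is a subgroup~\(Q'\subset\Gamma\) that maps isomorphically onto~\(Q\). Its centralizer in~\(\Gamma\) is \(Q'\times T^{Q}\).
The following statement belongs to the detection theory of Quillen~\cite{Quillen}, Duflot~\cite{Duflot} and Henn~\cite{Henn}.
We give a proof by Duflot's method.

\begin{lemma}
  \label{lem:detect}
  If \(\alpha\in H^{*}(B\Gamma)\) restricts to zero on~\(Q'\times T^{Q}\) for every complement~\(Q'\), then \(\alpha\) is annihilated by a power of~\(e\).
\end{lemma}

\begin{proof}
  Embed \(\Gamma\) into some~\(U(n)\), and let \(F=U(n)/D\) where \(D=(\mu_{p})^{n}\).
  The map~\(H^{*}(B\Gamma)\to H_{\Gamma}^{*}(F)\) is injective by the Leray--Hirsch theorem, and all isotropy groups of~\(F\) are elementary abelian.
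  The points whose isotropy group has rank~\(i\) form a closed submanifold~\(F_{i}\) of the open set~\(F_{\le i}\) where the rank is at most~\(i\).
  It is a disjoint union of pieces~\(\Gamma\times_{H}Y\), where \(Y\) is a component of the set of points with a given isotropy group~\(A\) and \(H\) is the stabilizer of~\(Y\).
  A point~\(gD\in Y\) defines the embedding \(A\to D\), \(x\mapsto g^{-1}xg\), which is constant along~\(Y\). It follows that \(H\) centralizes~\(A\).

  The group~\(A\) has no non-zero fixed vectors in the normal bundle of~\(F_{i}\) over~\(Y\).
  Since \(p\) is odd, this bundle has an \(H\)-invariant complex structure. Pull its Euler class back along the injection
  \begin{equation}
    H_{H}^{*}(Y)\to H^{*}(BA)\otimes H_{H}^{*}(Y)
  \end{equation}
  induced by the multiplication~\(A\times H\to H\).
  The component of degree~\(0\) in the second factor is a product of non-zero linear forms, so the Euler class is not a zero divisor.
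  By the Gysin sequence, \(H_{\Gamma}^{*}(F_{\le i})\) injects into \(H_{\Gamma}^{*}(F_{\le i-1})\oplus H_{\Gamma}^{*}(F_{i})\).
  Inductively, \(H^{*}(B\Gamma)\) injects into the product of the rings~\(H_{H}^{*}(Y)\).

  If \(A\) maps onto~\(Q\), then it contains a complement~\(Q'\), and \(H\subset Q'\times T^{Q}\). Hence \(\alpha\) maps to zero in~\(H_{H}^{*}(Y)\).
  Otherwise \(e\) vanishes on the fibre~\(BA\) of the fibration \(EH\times_{H}Y\to Y/H\), so that \(e^{\dim F+1}=0\) in~\(H_{H}^{*}(Y)\).
\end{proof}

\subsection{Comparison with the Weyl group}

\begin{proposition}
  \label{prop:descent}
  Assume that the centralizer of~\(Q\) in~\(W\) is \(Q\times I\), where \(I\subset\{\pm1\}\subset GL(L)\).
  \begin{enumerate}
  \item If \(d_{r}\) vanishes on~\(E_{r}(W)\), then it vanishes on~\(K\otimes_{P}E_{r}(Q)^{I}\).
  \item If \(E(W)\) collapses, then so does \(K\otimes_{P}E(Q)\).
  \end{enumerate}
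\end{proposition}

\begin{proof}
  Let \(\bar W=N_{W}(Q)/(Q\times I)\), which acts faithfully on~\(K\).
  For~\(\alpha\in E_{r}(Q)^{I}\) and~\(f\in eP\) the double coset formula reads
  \begin{equation}
    \res^{W}_{Q}\tr^{W}_{Q}(f\alpha)=|I|\sum_{w\in\bar W}w(f)\,w(\alpha)
  \end{equation}
  because \(f\) vanishes on proper subgroups. Applying \(d_{r}\) gives \(\sum_{w}w(f)\,w(d_{r}\alpha)=0\).
  The ideal~\(eP\) spans \(K\) over~\(K^{\bar W}\). By the linear independence of field automorphisms,
  the vectors~\((w(f))_{w}\) thus span \(K^{|\bar W|}\) over~\(K\). Hence \(d_{r}\alpha\) is torsion, proving~(1).

  For~(2) we may assume \(I=\{\pm1\}\). The invariant part of~\(E_{2}(Q)\) consists of the rows~\(H^{*}(Q;S^{j}V)\) with even~\(j\).
  Choose a non-zero \(Q\)-fixed vector in~\(L/pL\), let \(V'\subset V\) be its annihilator, and let \(v\in M\) reduce to an element outside~\(V'\).
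  The product
  \begin{equation}
    \nu=\prod_{g\in Q}gv\in\bigl(S^{|Q|}V\bigr)^{Q}
  \end{equation}
  is a permanent cycle since it comes from the top Chern class of the representation of~\(\Gamma\) induced from~\(v\).
  As a polynomial in~\(v\) over~\(S^{*}V'\) it is monic.
  The polynomials of degree less than~\(|Q|\) in~\(v\) therefore form a \(Q\)-stable complement to~\(\nu\,S^{*}V\),
  and multiplication by~\(\nu\) is injective on~\(E_{2}(Q)\).

  Suppose that \(d_{r}\) is the first non-zero localized differential. By~(1) it is non-zero on some~\(\alpha\) in a row with odd~\(j\).
  Then \(d_{r}(\nu\alpha)=\nu\,d_{r}\alpha\ne0\). As \(|Q|\) is odd, \(\nu\alpha\) is \(I\)-invariant, contradicting~(1).
\end{proof}

\section{Central extensions}
\label{sec:ext}

\subsection{The class of an extension}

We keep \(Q\) and~\(\Gamma\) as above. Let \(\Gamma'\) be a central extension of~\(\Gamma\) by~\(S^{1}\),
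and let \(\chi\in H^{3}(B\Gamma)\) be the reduction of the integral class of the principal \(BS^{1}\)-bundle~\(B\Gamma'\to B\Gamma\).
It vanishes on each closed subgroup whose preimage in~\(\Gamma'\) is abelian, because the extension splits over such a subgroup.
The preimage~\(T'\) of~\(T\) is a torus, and its character lattice is an extension
\begin{equation}
  \label{eq:M-prime}
  0\to M\to M'\to\Z\to0
\end{equation}
of \(Q\)-modules. Let \(\delta\in H^{1}(Q;V)=E_{2}^{1,2}(Q)\) be the reduction of its class.

\begin{lemma}
  \label{lem:dies}
  The element~\(\delta\) is a permanent cycle represented by~\(\pm\chi\).
  If \(z\in H^{*}(Q)\) is homogeneous and \(z\chi\) vanishes on~\(Q'\times T^{Q}\) for all complements~\(Q'\),
  then \(z\delta\) is zero in~\(K\otimes_{P}E_{\infty}(Q)\).
\end{lemma}

\begin{proof}
  Being of odd degree, \(\chi\) vanishes on~\(BT\). Its leading term in~\(H^{1}(Q;V)\) can be read off over the \(1\)-skeleton of~\(BQ\).
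  Over the loop given by~\(g\in Q\), the spaces~\(B\Gamma\) and~\(B\Gamma'\) restrict to the mapping tori of~\(g\) on~\(BT\) and~\(BT'\).
  A lift~\(\mu\in M'\) of~\(1\in\Z\) trivializes the bundle~\(BT'\to BT\),
  and the trivializations at the two ends of the mapping cylinder differ by \(g\mu-\mu\in M=H^{2}(BT;\Z)\).
  This is the cocycle of~\eqref{eq:M-prime}, which proves the first claim.
  The second follows because \(z\chi\) is torsion by Lemma~\ref{lem:detect}.
\end{proof}

\begin{example}
  \label{ex:PU}
  Let \(G=PU(n)\) with~\(n=mq\), where \(q>1\) is a power of~\(p\). Divide the coordinates into \(m\)~blocks of size~\(q\),
  and let \(Q=Q_{1}\times\dots\times Q_{m}\subset\Sigma_{n}\), where \(Q_{i}\) is elementary abelian and permutes the \(i\)-th block simply transitively.
  This subgroup is its own centralizer. We take the extension induced by~\(U(n)\), so that \(M'=\Z^{n}\).
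  The module~\(M'/pM'\) is a sum of modules induced from proper subgroups, whence its cohomology is annihilated by~\(e\).
  Multiplication by~\(\delta\) therefore is an isomorphism
  \begin{equation}
    \label{eq:delta-iso}
    K\otimes_{P}H^{*}(Q)\to K\otimes_{P}H^{*}(Q;V).
  \end{equation}

  Assume \(m\ge3\). The preimage of~\(Q'\times T^{Q}\) in~\(U(n)\) is generated by block diagonal matrices with at most one non-diagonal block.
  The commutator of two of them is a scalar matrix that is the identity on some block, hence trivial.
  So \(\chi\) vanishes on~\(Q'\times T^{Q}\), and \(\delta\) is hit by a localized differential.

  Now assume \(m=2\) and~\(q=p\). Then \(T^{Q}=(S^{1}\times S^{1})/S^{1}\) is a circle, and \(H^{3}(B(Q'\times T^{Q});\Z)=H^{3}(Q';\Z)\).
  The restriction of~\(\chi\) thus is a class of odd degree in~\(H^{*}(Q)\), and it is annihilated by~\(s_{1}s_{2}\).
  This time \(s_{1}s_{2}\,\delta\) is hit, and it is non-zero on the second page by~\eqref{eq:delta-iso}.
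\end{example}

\subsection{Quotients of products of unitary groups}

Let \(\tilde H\subset U(p)^{m}\) be a closed connected subgroup containing \(SU(p)^{m}\).
Its diagonal matrices form a maximal torus~\(\tilde T\).
Let \(Z\subset\tilde H\) be a finite subgroup of the centre~\((S^{1})^{m}\) of~\(U(p)^{m}\).
We assume that \(\tilde H/Z\) is a subgroup of~\(G\) with \(T=\tilde T/Z\).
Let \(Q\subset W\) be generated by the cyclic permutations~\(g_{1},\dots,g_{m}\) of the \(m\)~blocks.

\begin{proposition}
  \label{prop:three}
  Assume that \(p\) divides \(|Z|\) and that each non-trivial element of~\(Z\) has at least three non-trivial coordinates.
  Then \(K\otimes_{P}E(Q)\) does not collapse.
\end{proposition}

\begin{proof}
  Let \(\zeta\) be a primitive \(p\)-th root of unity.
  Choose an element \(c=(\zeta^{c_{1}},\dots,\zeta^{c_{m}})\) of order~\(p\) in~\(Z\) and a character~\(\phi\) of~\(Z\) with~\(\phi(c)=\zeta\).
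  We push the extension of~\(\Gamma\) by~\(Z\) forward along~\(\phi\). If \(\tilde M\) denotes the character lattice of~\(\tilde T\), then
  \begin{equation}
    M'=\bigl\{\,(\mu,j)\in\tilde M\oplus\Z\bigm|\mu|_{Z}=\phi^{j}\,\bigr\}.
  \end{equation}
  As in Example~\ref{ex:PU}, the preimage of~\(Q'\times T^{Q}\) in~\(\tilde H\) has generators whose commutators lie in~\(Z\) and have at most two non-trivial coordinates.
  It is therefore abelian. By Lemma~\ref{lem:dies} it remains to show that \(\delta\) is not torsion.

  Let \(k\) be an algebraic closure of~\(\F_{p}\). For~\(\lambda\in(k^{\times})^{m}\) consider the subalgebra~\(k[\varepsilon]\subset kQ\) generated by
  \(\varepsilon=\sum_{i}\lambda_{i}(g_{i}-1)\). We claim that \(\delta\) restricts non-trivially to it.
  Otherwise there is an~\(x\in M'\otimes k\) with \(\varepsilon x=0\) and~\(j(x)=1\).
  Restricting characters to the \(i\)-th factor~\(SU(p)\) gives an equivariant map
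  \begin{equation}
    M'\otimes k\to k^{p}/k\,(1,\dots,1)=k[y]/(y^{p-1}),\qquad y=g_{i}-1.
  \end{equation}
  Write \(x_{i}\in k\) for the constant term of the image of~\(x\). On the target \(\varepsilon\) acts as~\(\lambda_{i}y\),
  so this image is a multiple of~\(y^{p-2}\). Since \(p\ge3\), we get \(x_{i}=0\).
  On the other hand, the constant term of a character records its value on the centre of~\(SU(p)\).
  Evaluation at~\(c\) therefore shows that \(\sum_{i}c_{i}x_{i}=j(x)\) holds on~\(M'/pM'\), and hence on~\(M'\otimes k\). This is a contradiction.

  Restriction to~\(k[\varepsilon]\) sends \(u_{i}\) to~\(\lambda_{i}^{p}u\), where \(u\) is the periodicity class of degree~\(2\), see~\cite[\S5.8]{Benson}.
  Multiplication by~\(u\) is injective in positive degrees.
  A homogeneous polynomial annihilating~\(\delta\) thus vanishes on~\((k^{\times})^{m}\), so it is zero.
\end{proof}

\section{The main theorem}
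\label{sec:main}

In view of Proposition~\ref{prop:collapse} we have to find a non-zero differential for each group with \(p\)-torsion that is covered by Theorem~\ref{thm:main} and different from~\(PU(p)\).

\subsection{Type A}

\begin{proposition}
  \label{prop:A}
  If \(G=SU(n)/\mu_{d}\) with \(p\mid d\) and~\(n>p\), then \(E(W)\) does not collapse.
\end{proposition}

\begin{proof}
  Write \(n=mp\), and let \(Q\subset\Sigma_{n}\) be generated by \(m\)~disjoint \(p\)-cycles.
  By Proposition~\ref{prop:descent} it suffices to find a localized differential.
  For~\(m\ge3\) we apply Proposition~\ref{prop:three} to \(\tilde H=U(p)^{m}\cap SU(n)\) and~\(Z=\mu_{d}\).
  For~\(m=2\) the isogeny~\(G\to PU(2p)\) has degree at most~\(2\), and we use Example~\ref{ex:PU}.
\end{proof}

\subsection{Subgroups of the exceptional groups}

We may take \(\EE_{7}\) to be simply connected. The simply connected groups contain the following subgroups of maximal rank, see~\cite{BdS}.
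The fourth row and the first two come from the extended Dynkin diagrams, and the third from \(\EE_{6}\mathrm A_{2}\subset\EE_{8}\).
\begin{equation}
  \label{eq:table}
  \begin{array}{cclc}
    G & p & \text{subgroup} & m \\
    \hline
    \EE_{6} & 3 & SU(3)^{3}/\mu_{3} & 3 \\
    \EE_{7} & 3 & (SU(3)\times SU(6))/\mu_{3} & 3 \\
    \EE_{8} & 3 & SU(3)^{4}/(\mu_{3})^{2} & 4 \\
    \EE_{8} & 5 & SU(5)^{2}/\mu_{5} & 2
  \end{array}
\end{equation}
In the second row we replace \(SU(6)\) by~\(S(U(3)\times U(3))\).
Each subgroup then has the form~\(\tilde H/Z\) of the previous section, with \(Z\subset(\mu_{p})^{m}\), and it determines a group~\(Q\) of rank~\(m\).

We regard \(Z\) as a linear code in~\(\F_{p}^{m}\). Its words are the cosets of~\(\mathrm A_{p-1}^{m}\) in the intersection of~\(L\) with the rational span of this sublattice.
For~\(p=3\), the coset given by a word of weight~\(w\) contains a vector of squared length~\(2w/3\).
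Since \(L\) is an even lattice, all non-zero words have weight~\(3\).
For~\(p=5\), a word of weight~\(1\) would give the squared length~\(4/5\) or~\(6/5\), so that all non-zero words have weight~\(2\).

\begin{lemma}
  \label{lem:centralizer}
  In each row of~\eqref{eq:table} the centralizer of~\(Q\) in~\(W\) is \(Q\times I\) for some~\(I\subset\{\pm1\}\).
\end{lemma}

\begin{proof}
  The \(Q\)-module~\(L\otimes\QQ\) is the sum of \(m\)~non-isomorphic copies of~\(\QQ(\zeta)\) and, for~\(\EE_{7}\), of a trivial line.
  An element~\(w\) of the centralizer acts on each copy of~\(\QQ(\zeta)\) by a root of unity.
  After multiplying \(w\) by an element of~\(Q\), it acts on each summand by a sign.
  These signs preserve the code~\(Z\). If they were not all equal, then \(Z\) would be the sum of two subcodes supported on complementary proper sets of coordinates.
  This is impossible if \(Z\) is spanned by a word of full support.
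  In the third row it would give a word of weight \(1\) or~\(2\), which is impossible as well.

  It follows that \(w=\pm1\), unless \(G=\EE_{7}\) and \(\pm w\) is the reflection negating the trivial line.
  As \(-1\in W\) in this case, there would be a root orthogonal to~\(\mathrm A_{2}^{3}\).
  But the roots orthogonal to the first~\(\mathrm A_{2}\) form the system~\(\mathrm A_{5}\), and none of them is orthogonal to~\(\mathrm A_{2}^{2}\subset\mathrm A_{5}\).
\end{proof}

Combining this with Propositions~\ref{prop:descent} and~\ref{prop:three} gives the following.

\begin{corollary}
  \label{cor:E3}
  For~\(p=3\) the spectral sequence~\(E(W)\) does not collapse if \(G\) is the simply connected form of~\(\EE_{6}\) or of type~\(\EE_{7}\) or~\(\EE_{8}\).
\end{corollary}

\subsection{A comparison of ranks}

The code in the last row of~\eqref{eq:table} is too short for Proposition~\ref{prop:three}.
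We show instead that the localized second page is too large.
The reduction to a hypersurface in the next proof is the technique of Avramov--Buchweitz~\cite{AB}.

\begin{lemma}
  \label{lem:rank}
  Let \(Q=(\Z/p)^{2}\), and let \(B\) be an \(\F_{p}Q\)-module of finite dimension prime to~\(p\). Then \(\rk H^{*}(Q;B)\ge4\).
\end{lemma}

\begin{proof}
  Let \(\rho\) be this rank. The trivial module is a summand of~\(B\otimes B^{*}\), which is an iterated extension of copies of~\(B\). Hence \(\rho>0\).

  Write \(\F_{p}Q=\F_{p}[x,y]/(x^{p},y^{p})\). The cohomology of~\(B\) is finitely generated over the polynomial ring
  on the cohomology operators~\(\kappa_{1}\),~\(\kappa_{2}\) of degree~\(2\) belonging to the two relations~\cite[\S9.1]{Avramov}.
  Its rank over this ring is again~\(\rho\) because both ranks are determined by the Poincar\'e series.
  Extend scalars to~\(k=\F_{p}(\lambda)\) with an indeterminate~\(\lambda\), and set
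  \begin{equation}
    A=k[[x,y]]/(x^{p}-\lambda y^{p}),\qquad R=kQ=A/(y^{p}).
  \end{equation}
  With \(\kappa=\lambda\kappa_{1}+\kappa_{2}\) we have the exact change-of-rings sequence
  \begin{equation}
    \Ext_{R}^{n-2}(k,B)\xrightarrow{\kappa}\Ext_{R}^{n}(k,B)\to\Ext_{A}^{n}(k,B)\to\Ext_{R}^{n-1}(k,B)\xrightarrow{\kappa}\cdots
  \end{equation}
  The associated primes of~\(\Ext_{R}^{*}(k,B)\) are homogeneous and defined over~\(\F_{p}\), so that only the irrelevant ideal can contain~\(\kappa\).
  Thus \(\kappa\) is injective in large degrees, and there we get
  \begin{equation}
    \dim\Ext_{A}^{n}(k,B)+\dim\Ext_{A}^{n+1}(k,B)=\rho.
  \end{equation}
  By Matlis duality these dimensions are the Betti numbers of~\(B^{*}\) over~\(A\).
  Eisenbud's theorem~\cite[\S6]{Eisenbud} says that a minimal resolution over~\(A\) is eventually given by a matrix factorization of~\(x^{p}-\lambda y^{p}\)
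  with non-invertible entries. If its size is~\(b\), then \(\rho=2b\).
  The form~\(x^{p}-\lambda y^{p}\) is irreducible over~\(k\) and hence not a product of two non-units in~\(k[[x,y]]\). This excludes \(b=1\).
\end{proof}

\begin{proposition}
  \label{prop:E8}
  For~\(G=\EE_{8}\) and~\(p=5\) the spectral sequence~\(E(W)\) does not collapse.
\end{proposition}

\begin{proof}
  Suppose that it does, and take \(Q\) from the last row of~\eqref{eq:table}.
  By Lemma~\ref{lem:centralizer} and Proposition~\ref{prop:descent} the localized spectral sequence collapses.
  The image~\(\Phi\) of \(H^{*}(Q;C_{17})\) in~\(H^{*}(B\Gamma)\) therefore satisfies
  \begin{equation}
    \rk\Phi=\sum_{j=0}^{17}\rk H^{*}(Q;S^{j}V).
  \end{equation}
  For \(j=5a+b\) with \(0\le a\le3\) and \(0\le b\le2\), Lucas' theorem gives
  \begin{equation}
    \dim S^{j}V=\binom{j+7}{7}\equiv(a+1)\binom{b+2}{2}\not\equiv0\pmod5.
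  \end{equation}
  These are twelve values of~\(j\), so that \(\rk\Phi\ge48\) by Lemma~\ref{lem:rank}.

  To bound the rank from above, we determine the centralizers of complements.
  If \(t\in\tilde T\) represents an element of~\(T^{Q}\), then \(g_{i}(t)\,t^{-1}\) is a word in~\(Z\) of weight at most~\(1\) and so trivial.
  Hence \(t\) is central, and \(T^{Q}=(\mu_{5})^{2}/Z\) is cyclic of order~\(5\). It is generated by the centre of either factor~\(SU(5)\).
  The commutator of \(\operatorname{diag}(1,\zeta,\dots,\zeta^{4})\in SU(5)\) with a cyclic permutation generates the centre.
  Consequently,
  \begin{equation}
    \label{eq:shear}
    \text{\(\sigma\) and \(\sigma h\) are conjugate under \(T\)}
  \end{equation}
  for each homomorphic section~\(\sigma\colon Q\to\Gamma\) and each~\(h\in\Hom(Q,T^{Q})\).

  Given~\(\sigma\), lift \(\sigma(g_{1})\) and~\(\sigma(g_{2})\) to elements \((a_{1},b_{2})\) and~\((b_{1},a_{2})\) of~\(SU(5)^{2}\).
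  The~\(b_{i}\) are diagonal. Since \(g_{i}-1\) is surjective on the maximal torus of~\(SU(5)\),
  we can conjugate by~\(\tilde T\) to make both~\(a_{i}\) permutation matrices.
  The commutator \(([a_{1},b_{1}],[b_{2},a_{2}])\) is one of the five elements of~\(Z\), and it determines \(b_{1}\) and~\(b_{2}\) up to central factors.
  Together with~\eqref{eq:shear} this shows that there are at most five conjugacy classes of sections.

  Each section gives a restriction map
  \begin{equation}
    \res_{\sigma}\colon H^{*}(B\Gamma)\to H^{*}(Q\times T^{Q})=H^{*}(Q)\otimes\Lambda(\eta)\otimes\F_{5}[\theta],
  \end{equation}
  where \(\theta\) is the Bockstein of~\(\eta\).
  By the naturality of truncation, an element of~\(\res_{\sigma}(\Phi)\) has degree at most~\(34\) in the factor~\(H^{*}(T^{Q})\).
  It can thus be written as \(f_{0}+\eta f_{1}\) with polynomials~\(f_{0},f_{1}\in H^{*}(Q)[\theta]\) of degree at most~\(17\).
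  By~\eqref{eq:shear} it is invariant under the substitutions
  \begin{equation}
    \eta\mapsto\eta+s,\qquad\theta\mapsto\theta+\beta s\qquad\text{for \(s\in H^{1}(Q)\)}.
  \end{equation}
  Then \(f_{1}\) is invariant under \(25\)~distinct translations by elements of~\(P\), so it is constant in~\(\theta\).
  If \(f_{1}=0\), the same holds for~\(f_{0}\). Hence \(\res_{\sigma}(\Phi)\) has rank at most \(2\rk H^{*}(Q)=8\).
  Lemma~\ref{lem:detect} now yields \(\rk\Phi\le5\cdot8=40\), a contradiction.
\end{proof}

By Borel's list, Theorem~\ref{thm:main} follows from Propositions~\ref{prop:collapse}, \ref{prop:A} and~\ref{prop:E8} together with Corollary~\ref{cor:E3}.

\begin{remark}
  \label{rem:open}
  The group~\(\FF_{4}\) contains \(SU(3)^{2}/\mu_{3}\), and the adjoint form of~\(\EE_{6}\) contains \(SU(3)^{3}/(\mu_{3})^{2}\).
  Both codes have words of weight~\(2\), so Proposition~\ref{prop:three} does not apply.
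  For a group of the form~\(SU(p)^{2}/\mu_{p}\) the two bounds in the last proof become \(12(p-1)\) and~\(8p\).
  They coincide for~\(p=3\), which is why this argument says nothing about~\(\FF_{4}\).
\end{remark}

\section{Long differentials}
\label{sec:long}

We return to Example~\ref{ex:PU} with \(q=p^{a}\) and~\(m\ge3\).
There we saw that \(\delta\) is hit by a localized differential. We now bound the length of that differential from below.

\begin{lemma}
  \label{lem:long}
  The map \(K\otimes_{P}H^{*}(Q;C_{1}/C_{0})\to K\otimes_{P}H^{*}(Q;C_{q-1}/C_{0})\) is injective.
\end{lemma}

\begin{proof}
  Let \(T'\subset U(n)\) be the diagonal torus, so that \(T=T'/S^{1}\) and \(\Gamma=T\rtimes Q\).
  The bar construction \(BT'\times(BS^{1})^{\bullet}\) for the action of~\(BS^{1}\) on~\(BT'\) is a simplicial \(Q\)-space augmented over~\(BT\).
  It maps to the bar construction~\((BS^{1})^{\bullet}\), on which \(Q\) acts trivially. For each~\(j\) we get equivariant maps
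  \begin{equation}
    \label{eq:Tot}
    C_{j}\longrightarrow\Tot\tau^{\le2j}C^{*}\bigl(BT'\times(BS^{1})^{\bullet}\bigr)
    \longleftarrow\Tot\tau^{\le2j}C^{*}\bigl((BS^{1})^{\bullet}\bigr)=:D_{j},
  \end{equation}
  compatible as \(j\) varies. Non-equivariantly we have \(T'\cong T\times S^{1}\), so that the augmented simplicial space is split.
  The left arrow is therefore a quasi-isomorphism.

  The normalized term of cosimplicial degree~\(i\) of either object has no cohomology below degree~\(2i\), since each factor~\(BS^{1}\) contributes its reduced cohomology.
  In particular, only the degrees~\(i\le j\) matter for the totalizations.
  In each of them the cone of the right arrow has cohomology a finite sum of copies of~\(H^{2h}(BT')\) with~\(0<h\le j\).
  This is the permutation module on the monomials of degree~\(h\), and the degree of a \(Q\)-fixed monomial is divisible by~\(q\).
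  For~\(j<q\) the cohomology of~\(Q\) with these coefficients is thus annihilated by~\(e\).
  Hence \eqref{eq:Tot} induces compatible isomorphisms
  \begin{equation}
    K\otimes_{P}H^{*}(Q;C_{j}/C_{0})\cong\bigl(K\otimes_{P}H^{*}(Q)\bigr)\otimes H^{*}(D_{j}/D_{0})\qquad\text{for \(j<q\)}.
  \end{equation}
  Finally, \(H^{*}(D_{1}/D_{0})\) is concentrated in degree~\(3\), while \(H^{*}(D_{j}/D_{j-1})\) vanishes in degrees at most~\(2j\) for~\(j\ge1\).
  It follows that \(H^{*}(D_{1}/D_{0})\) injects into~\(H^{*}(D_{q-1}/D_{0})\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
  By Lemma~\ref{lem:long}, the localized differentials from the rows~\(2j<2q\) to row~\(2\) are zero.
  The class~\(\delta\) lies in row~\(2\), and by Example~\ref{ex:PU} it is a permanent cycle that is non-zero on the localized second page and zero on the last.
  So there is a non-zero localized differential~\(d_{r}\) with~\(r\ge2q-1\).
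  Since \(Q\) is its own centralizer, Proposition~\ref{prop:descent}\,(1) shows that \(d_{r}\) is non-zero on~\(E_{r}(W)\).
\end{proof}

\end{document}
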